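\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\GSpec}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}

\title[Spectra of gentle algebras via one-face ribbon graphs]
{Global-dimension spectra of gentle algebras via one-face ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

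\begin{document}

\begin{abstract}
Chang and Tang determined the global dimensions that occur in the
derived-equivalence class of a connected gentle algebra of finite
global dimension, and found all classes in which they fail to form an
interval. We give a short proof of their classification.

All the required algebras come from one construction, which starts
with an explicit one-face ribbon graph, splits its vertices, and joins
leaves in pairs. The obstructions are read off from one formula for
the winding number of a cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Derived equivalent algebras may have different global dimensions.
A classical tilt moves the global dimension by at most one
\cite[Proposition~III.3.4]{Happel}, and an arbitrary derived
equivalence keeps it finite; see \cite{KK}. For a finite-dimensional
algebra $A$ of finite global dimension, the possible values form its
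\emph{spectrum}
\[
 \GSpec(A)=\{\gldim B\mid \dim B<\infty,\
                 \Db(\modu B)\simeq\Db(\modu A)\}.
\]
Kalck asked whether this set can have gaps
\cite[Question~13.40]{Atlas}.

\begin{problem}
\label{prob:interval}
Is $\GSpec(A)$ always an interval of integers?
\end{problem}

The problem is accessible for gentle algebras because their
derived-equivalence classes are known. Schr\"oer and Zimmermann
\cite{SZ} showed that these classes contain only gentle algebras.
Avella-Alaminos and Geiss \cite{AAG} found a numerical derived
invariant, which describes the boundary of the surface attached to the
algebra in \cite{HKK,LP,OPS}. Amiot, Plamondon and Schroll \cite{APS}
completed it by invariants of a line field on that surface, using work
of Lekili and Polishchuk \cite{LP}.

On this basis, Chang and Tang \cite{CT} computed every gentle spectrum
and answered Problem~\ref{prob:interval} in the negative. Our purpose
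is to give a simpler proof of their result.

Let $A$ be a connected gentle algebra of finite global dimension, with
AAG invariant $\AG(A)=[(m_i,n_i)]_{i=1}^b$ and surface of genus $g$. Set
\[
 m=\sum_i m_i,\qquad w_i=m_i-n_i,\qquad
 L=\max_i\Bigl\lceil\frac{n_i}{m_i}\Bigr\rceil,\qquad U=\max_i n_i.
\]
We write $\sigma=0$ if all winding numbers of the line field are even,
and $\sigma=1$ otherwise. For $g=1$, let $D\geq0$ be the gcd invariant
recalled in \eqref{eq:gcd}.

\begin{theorem}[{\cite[Theorem~1.3]{CT}}]
\label{thm:spectrum}
One has $\GSpec(A)=[L,U]$ outside the following three cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item Let $g=1$, $D>0$, and $w_i=-2$ for all $i$. Then $D\leq m$ and
$\GSpec(A)=[L_D,U]$, where $L_D$ is the least $d\in[L,U]$ with
\begin{equation}
\label{eq:LD}
 \sum_{i=1}^b\Bigl\lceil\frac{m_i+2}{d}\Bigr\rceil\leq m-D+b.
\end{equation}
Such a $d$ exists. For $b=1$, the spectrum is
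$\bigl[\lceil\frac{m+2}{m-D+1}\rceil,\,m+2\bigr]$.

\item Let $g=1$, $D=0$, and $b=1$. Then $m\geq2$ and $\GSpec(A)=[2,m]$.

\item Let $g\geq2$, $\sigma=0$, and $b=1$. Then $m\geq2$,
$U=m+4g-2$, and
\[
 \GSpec(A)=
 \begin{cases}
  \{2g,2g+2,\ldots,4g\}&\text{if }m=2,\\
  [L+1,U]&\text{if }m\geq3,\ U=mL,\text{ and $L$ is odd},\\
  [L,U]&\text{otherwise}.
 \end{cases}
\]
\end{enumerate}
In particular, the spectrum never depends on the Arf invariant.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{CT}}]
\label{thm:gaps}
The spectrum of $A$ fails to be an interval exactly when $\sigma=0$ and
$\AG(A)=[(2,4g)]$ with $g\geq2$. It then equals
$\{2g,2g+2,\ldots,4g\}$. For fixed $g\geq2$, these algebras form two
derived-equivalence classes, one for each value of the Arf invariant.
\end{theorem}

A \emph{profile} for $\AG(A)$ is a list of $b$ multisets of nonnegative
integers, of which the $i$th has $m_i$ entries and sum $n_i$. The
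lengths of the forbidden threads of $A$ form a profile, whose largest
entry is $\gldim A$. Both theorems therefore follow by arithmetic from
the next statement. Most of its cases appear separately in
\cite[Section~6]{CT}.

\begin{theorem}
\label{thm:profiles}
A profile for $\AG(A)$ with $\ell$ zero entries is the profile of an
algebra derived equivalent to $A$ if and only if it satisfies the
following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item If $g=1$, then $D\leq\ell+b$.
\item If $g=1$ and $D=0$, then at least two entries are $\geq2$.
\item If $g\geq2$, $\sigma=0$, and $b=1$, then some entry is even.
\end{enumerate}
\end{theorem}

The proof in \cite{CT} first realises profiles without regard to the
line field, by means of quadrangulations and Xuong's maximum-genus
theorem. It then reaches each derived class by lowering the genus and
inserting handles or boundary components. This requires a further
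family of graphs in genus one and the Arf invariants of six graphs in
genus two. Condition~(a) is obtained by a sequence of surgeries leading
to a one-face graph with vertex degrees one and three.

We replace these steps by three observations. First, a profile with any
number of boundary components can be nested into a single cyclic
sequence, see \eqref{eq:nest}. The genus and the line-field invariant
can thus be fixed at the outset on a one-face graph, and no later step
changes a winding number. Second, both Arf invariants are obtained in
every genus by exchanging two blocks in one word, and neither invariant
has to be computed. Third, conditions (a)--(c) follow from inspecting
one cycle in the given graph.

From \cite{CT} we retain the encoding by words, the turning rule of
Lemma~\ref{lem:winding}(i), the splitting of a vertex, the handle
pattern $xyPxy$, the idea behind~(b), and the final arithmetic.
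Lemmas~\ref{lem:parity}, \ref{lem:torus} and~\ref{lem:two-words} give
new proofs of their Lemmas~6.7, 6.10 and~6.8. No result of \cite{CT} is
assumed. Recovering a map from a one-face map by joining leaves is the
closure operation of Schaeffer \cite{Schaeffer}; see \cite{Lepoutre}
for higher genus. Changing the spin parity by rearranging a few letters
is reminiscent of Zorich's representatives of strata of Abelian
differentials \cite{Zorich}.

Section~\ref{sec:words} collects the known results that we use.
Section~\ref{sec:obstructions} shows that (a)--(c) are necessary, and
Section~\ref{sec:realisation} that they are sufficient. The spectra are
computed in Section~\ref{sec:spectra}.

We work with basic finite-dimensional algebras over an algebraically
closed field. From now on, \emph{gentle} includes connected and of
finite global dimension; both properties are derived invariant. All
intervals consist of integers.

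\section{Gentle algebras and word systems}
\label{sec:words}

\subsection{Words, faces, and weights}

\begin{definition}
A \emph{word system} $G$ is a nonempty finite family of nonempty words
in which every letter occurs exactly twice altogether. We view it as a
graph with the words as vertices and the letters as edges, and we
require this graph to be connected.
\end{definition}

Arranging each word clockwise around its vertex makes $G$ a ribbon
graph. Let $S_G$ be its oriented thickening, of genus $g$. The $b$
boundary components of $S_G$ are called \emph{faces}. The intersection
form on $H_1(S_G;\FF)=H_1(G;\FF)$ has rank $2g$, and its radical has
dimension $b-1$.

At each vertex, the corner between the last letter and the first is
\emph{marked}, and we say that the vertex is \emph{marked on} the face
containing this corner. The system is \emph{admissible} if every face
contains a marked corner. The \emph{weight} of a vertex $v$ is
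$\deg v-1$, and its \emph{excess} is
\[
 \kappa_v=\deg v-2\geq-1.
\]
The leaves are the vertices of weight $0$, or of excess $-1$.

A word system defines an algebra $A_G$. Its quiver has a vertex for
each letter and an arrow for each two consecutive positions in a word,
and each three consecutive positions give a zero relation. The gentle
algebras are exactly the algebras $A_G$ with $G$ admissible
\cite{OPS,LP,APS}. Here the words are the forbidden threads, including
the trivial ones, and $S_G$ is the surface of $A_G$. Pushing each vertex
to the boundary through its marked corner turns $G$ into the dual
dissection.

The global dimension of $A_G$ is the largest weight
\cite[Theorem~5.10]{LGH}. In $\AG(A_G)$, the integer $m_i$ is the number
of vertices marked on the $i$th face, and $n_i$ is the sum of their
weights \cite{AAG,OPS}. These weights form the \emph{profile} of $G$ and
of $A_G$. Hence the excesses marked on the $i$th face add up to $-w_i$,
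and Euler's formula reads
\begin{equation}
\label{eq:euler}
 -\sum_i w_i=\sum_v\kappa_v=4g+2b-4.
\end{equation}

\subsection{Winding numbers}

The winding number $w(\gamma)$ of an oriented closed curve counts the
clockwise half-turns of its tangent relative to a line field. We use two
standard facts; see \cite[Section~1]{LP} and \cite{Johnson}.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.2em]
\item The winding numbers of two line fields on a surface $S$ with
boundary differ by a class in $H^1(S;\ZZ)$. This class is zero if and
only if the line fields are homotopic.
\item The parity of $w$ is a linear form on $H_1(S;\FF)$. If it
vanishes, that is, if $\sigma=0$, there is a function
$q\colon H_1(S;\FF)\to\FF$ with
\[
 q(z+z')=q(z)+q(z')+z\cdot z',\qquad q(\gamma)=\tfrac12w(\gamma)+1
\]
for all classes $z,z'$ and all simple closed curves $\gamma$.
\end{enumerate}

For any word system $G$, foliate $S_G$ by the edges of $G$ and by curves
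parallel to the boundary. Singularities occur only at vertices. Remove
each vertex by cutting a thin notch from the boundary through its marked
corner. This does not change the surface up to isotopy, and it leaves a
line field $\eta_G$.

For admissible $G$, this is the canonical line field of $A_G$. Indeed,
$G$ cuts the notched surface into horizontally foliated rectangles, each
with a chain of edges as its bottom side. A simple arc that leaves the
bottom and returns to it contributes $\pm1$, according to the side on
which the top lies. This is the rule that computes the canonical winding
numbers in \cite[Lemma~3.18]{APS}.

A \emph{cycle} is an oriented simple closed path in $G$, possibly a
loop, regarded as a simple closed curve in $S_G$. Cycles span
$H_1(S_G;\ZZ)$, so their winding numbers determine $\eta_G$ by (W1).

\begin{lemma}
\label{lem:winding}
Let $C$ be a cycle.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
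\item At each vertex of $C$, count the positions strictly between the
entry and the exit, with a plus sign if the entry comes first in the
word and a minus sign otherwise. These numbers add up to $w(C)$.
\item Let $r(C)$ be the number of half-edges leaving $C$ on its right,
and let $R(C)$ be the set of vertices of $C$ whose marked corner is on
its right. Then
\begin{equation}
\label{eq:winding}
 w(C)=\sum_{v\in R(C)}\kappa_v-r(C).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Along the edges, $C$ is tangent to $\eta_G$. At a vertex $v$ with $s$
positions between entry and exit, it avoids the notch by passing through
$s+1$ unmarked corners. Each of them is a straight angle for the
foliation, so $C$ makes $s$ half-turns. They are clockwise if the entry
comes first, which happens exactly when $v\in R(C)$. This proves~(i).

Suppose that $l_v$ half-edges leave $C$ on the left at $v$ and $r_v$ on
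the right, so that $\kappa_v=l_v+r_v$. The contribution of $v$ is
$l_v=\kappa_v-r_v$ if $v\in R(C)$, and $-r_v$ otherwise. Summing
gives~(ii).
\end{proof}

\subsection{The derived classification}

A \emph{geometric basis} of $S_G$ is a family of simple closed curves
$\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ in which $\alpha_h$ crosses
$\beta_h$ once and all other pairs are disjoint. The \emph{internal
invariant} of $A_G$ is empty for $g=0$. For $g=1$ it is
\begin{equation}
\label{eq:gcd}
 D=\gcd\bigl(w(\alpha_1),w(\beta_1),w_1+2,\ldots,w_b+2\bigr).
\end{equation}
For $g\geq2$ it consists of $\sigma$ and, if $\sigma=0$ and all
$w_i\equiv2\pmod4$, of
\[
 \Arf=\sum_{h=1}^g q(\alpha_h)q(\beta_h)\in\FF.
\]
It does not depend on the basis. The $i$th face, oriented with $S_G$ on
its right, has winding number $w_i$, and the faces and the basis curves
span homology. So the internal invariant is determined by the $w_i$ and
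the winding numbers of any one geometric basis.

\begin{theorem}[{\cite{SZ}, \cite[Theorems~6.1 and~7.4]{APS}}]
\label{thm:APS}
An algebra $B$ is derived equivalent to a gentle algebra $A$ if and only
if $B$ is gentle and has the same AAG invariant and the same internal
invariant as $A$.
\end{theorem}

\section{Obstructions from a single cycle}
\label{sec:obstructions}

Let $G$ be an admissible word system with $\ell$ leaves. We show that
its profile satisfies (a)--(c). By Theorem~\ref{thm:APS}, this proves
the necessity in Theorem~\ref{thm:profiles}.

\subsection{Parity with one face}

\begin{lemma}
\label{lem:parity}
If $b=1$ and $\sigma=0$, then some weight is even.
\end{lemma}

\begin{proof}
Otherwise all degrees are even, and the sum $z$ of all edges is a
nonzero class in $H_1(G;\FF)$. As $b=1$, the intersection form is
nondegenerate, so $C\cdot z=1$ for some cycle $C$. Pushing $C$ slightly
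to its right shows that $C\cdot z\equiv r(C)\pmod2$. Since all excesses
are even, $w(C)$ is odd by \eqref{eq:winding}, a contradiction.
\end{proof}

\subsection{Divisibility in genus one}

\begin{remark}
\label{rem:automatic}
Suppose that $g=1$ and some $w_i\neq-2$. Then every profile satisfies
(a) and~(b). Indeed, $\sum_i(w_i+2)=0$ by \eqref{eq:euler}, so $b\geq2$
and some $w_j+2$ is positive. A profile has at least $m_j-n_j=w_j$ zero
entries, and $D$ divides $w_j+2$. Thus $0<D\leq w_j+2\leq\ell+b$.
\end{remark}

\begin{lemma}
\label{lem:torus}
Suppose that $g=1$ and all $w_i=-2$. Then $D\leq\ell+b$. If $D=0$, at
least two weights are $\geq2$.
\end{lemma}

\begin{proof}
The fundamental cycles of a spanning tree span homology, so two of them,
say $\alpha$ and $\beta$, have odd intersection number. The ends of
their two non-tree edges then alternate around the disc obtained by
thickening the tree. Hence $\alpha,\beta$ form a geometric basis up to
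isotopy, and $D=\gcd(w(\alpha),w(\beta))$. Neither cycle is parallel to
a face, so each has a half-edge leaving it on either side.

Let $D>0$. One of the two cycles, suitably oriented, is a cycle $C$ with
$w(C)\geq D$. The $r(C)\geq1$ half-edges on its right divide its
right-hand side into $r(C)$ stretches, each of which follows a single
face. So the vertices in $R(C)$ are marked on $t$ faces, where
$t\leq\min\{r(C),b\}$. The excesses of all vertices marked on these
faces add up to $2t$. Omitting the vertices outside $R(C)$ raises this
sum by at most $\ell$. Therefore \eqref{eq:winding} gives
\[
 D\leq w(C)\leq 2t+\ell-r(C)\leq t+\ell\leq b+\ell.
\]

Finally, suppose that at most one vertex has degree $\geq3$. Then all
half-edges leaving $\alpha$ do so at one vertex. As they occur on both
sides, this vertex makes a nonzero contribution to $w(\alpha)$, while
the others contribute zero. Hence $D\neq0$.
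\end{proof}

\section{Realisation from one-face systems}
\label{sec:realisation}

\subsection{Splitting vertices and joining leaves}

The \emph{contour} of a face is the cyclic sequence of the excesses
marked on it, in the order in which the face meets the marked corners.
We say that $G'$ \emph{extends} $G$ if there is an
orientation-preserving embedding $S_G\subseteq S_{G'}$ along which
$\eta_{G'}$ restricts to $\eta_G$ up to homotopy. If the genera agree,
a geometric basis of $S_G$ is then a geometric basis of $S_{G'}$ with
the same winding numbers.

\begin{lemma}
\label{lem:moves}
Let $G$ be a word system. Each of the following changes to one contour
is achieved by an extension of $G$ of the same genus, in which the other
contours are unchanged.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item \emph{Splitting:} replace an entry $\kappa$ by any nonempty
sequence of integers $\geq-1$ with sum $\kappa$.
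\item \emph{Joining:} replace a contour $(I,-1,J,-1)$, where $I$ and $J$
are nonempty sequences, by the two contours $(I)$ and $(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the word of excess $\kappa$ as $XY$, where a factor may be
empty, and replace it by the words $Xf$ and $fY$ for a new letter $f$.
Draw the old vertex as a horizontal segment with its half-edges above
and its marked corner below. The operation stretches the gap between $X$
and $Y$ into an edge. The surface is unchanged, and the marked corner is
replaced by two consecutive ones at the ends of the lower side of $f$.
Their excesses $|X|-1$ and $|Y|-1$ can be any ordered pair of integers
$\geq-1$ with sum $\kappa$. Every old cycle passes the same intermediate
letters as before, in the same direction, so it keeps its winding number
by Lemma~\ref{lem:winding}(i).

This settles sequences of length two. A longer sequence with sum
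$\kappa\geq-1$ has a nonnegative entry. Replace this entry and a
neighbour by their sum, which is $\geq-1$. Realise the shorter sequence
by induction, and split once more.

(ii) The two displayed entries belong to one-letter words $c$ and $c'$.
We have $c\neq c'$, since $G$ is connected and has other vertices.
Delete these two words and identify the letters $c$ and $c'$. This
attaches an untwisted band to the face at the two leaves. The genus is
unchanged, and the face is divided into two faces with contours $(I)$
and $(J)$. No cycle of $G$ visits a leaf, and no remaining letter
changes its position. So the old cycles keep their winding numbers.
\end{proof}

\subsection{The starting systems}

Suppose that a letter $t$ occurs twice in one word, with $\rho(t)$
positions in between. Then $t$ is a loop of winding number $\pm\rho(t)$.
Two loops at a vertex cross once if their letters \emph{interlace}, that
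is, alternate in the word. Otherwise they can be made disjoint. For a
word $P$, put
\[
 N_g(P)=x_gy_g\cdots x_2y_2\,x_1y_1\;P\;x_1y_1\,x_2y_2\cdots x_gy_g.
\]
Among the $2g$ displayed letters, only the pairs $x_h,y_h$ interlace,
and
\begin{equation}
\label{eq:rho}
 \rho(x_h)=\rho(y_h)=4h-3+|P|.
\end{equation}

For $(g,p)\neq(0,0)$, let $T_{g,p}$ consist of the word
$N_g(c_1\cdots c_p)$ and the leaves $c_1,\ldots,c_p$. The loops
$x_h,y_h$ span its homology. So $T_{g,p}$ has genus $g$ and one face,
and these loops form a geometric basis. The contour consists of $p$
entries $-1$ and one entry $4g-2+p$.

Let $\Theta$ consist of two copies of the word $xye$. Contracting $e$
leaves two interlacing loops, so $\Theta$ has genus one and one face,
with contour $(1,1)$. The fundamental cycles of the tree $e$ form a
geometric basis. Both have winding number zero, since the contributions
of the two vertices cancel.

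The last family supplies the even line fields in higher genus.

\begin{lemma}
\label{lem:two-words}
Let $g\geq2$, and let $\kappa$ be odd with $-1\leq\kappa\leq4g-1$. There
are two one-face systems of genus $g$ with contour
$(\kappa,4g-2-\kappa)$, with $\sigma=0$, and with different Arf
invariants.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a:=\kappa+2\leq2g+1$. Consider the word
$W=N_g(e)\,e$ of length $4g+2$ and the word $W'$ obtained by exchanging
two blocks:
\begin{align*}
 W &=x_gy_g\cdots x_1y_1\;e\;\underline{x_1y_1}\;\underline{x_2y_2}\;
     x_3y_3\cdots x_gy_g\;e,\\
 W'&=x_gy_g\cdots x_1y_1\;e\;\underline{x_2y_2}\;\underline{x_1y_1}\;
     x_3y_3\cdots x_gy_g\;e.
\end{align*}
Cut each into two words after position $a$. The two pieces have odd
length, so they share a letter. We thus obtain word systems $G$ and $G'$
with the required excesses.

One gets $G$ from the one-word system $W$ by splitting its vertex and
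deleting the new edge $f$. The deletion changes no winding number of a
remaining cycle, because $f$ never lies between two positions of a word.
So $W$ extends $G$, and likewise $W'$ extends $G'$. Identify the mod $2$
homology of both $W$ and $W'$ with the space $H$ spanned by the $2g+1$
letters. The two words agree in their first $a$ positions. Hence $G$ and
$G'$ have the same homology, namely the hyperplane $H_0\subset H$ of
those sets of letters that occupy an even number of these positions.

In both words every $\rho(t)$ is even: we have \eqref{eq:rho} and
$\rho(e)=2g$, and the exchange only turns the values $2,2,6,6$ of
$x_1,y_1,x_2,y_2$ into $4,4,4,4$. So $\sigma=0$ for all four systems.
By (W2), $W$ and $W'$ define quadratic forms $q$ and $q'$ on $H$, whose
restrictions to $H_0$ are the forms of $G$ and $G'$.

Write $z\cdot z'$ for the intersection form of $W$. It has rank $2g$
because of the pairs $x_h,y_h$. The number of letters interlacing $t$ is
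congruent to $\rho(t)$ modulo $2$, so the radical is spanned by the sum
of all letters. This sum lies outside $H_0$, as $a$ is odd. Thus the
intersection form of $G$ is nondegenerate.

For $h=1,2$, put $u_h=x_h+y_h$ and $\varphi_h(z)=z\cdot u_h$. Since $x_h$
and $y_h$ are adjacent at both occurrences, $q(u_h)=1$, and
$\varphi_h(z)$ is the sum of the coefficients of $x_h$ and $y_h$ in $z$.
The exchange alters $\rho/2$ by $\pm1$ on each of $x_1,y_1,x_2,y_2$. It
makes each of $x_1,y_1$ interlace each of $x_2,y_2$, and it affects no
other pair. Hence
\[
 q'=q+\varphi_1+\varphi_2+\varphi_1\varphi_2.
\]
The cut passes through at most one block $x_hy_h$, so we can write
$\{1,2\}=\{h,j\}$ with $u_h\in H_0$. As $\varphi_j(u_h)=0$, the map
$\theta(z)=z+(1+\varphi_j(z))u_h$ is an involution of the set $H_0$, and
\[
 q(\theta(z))=q(z)+(1+\varphi_j(z))(1+\varphi_h(z))=q'(z)+1.
\]
Consequently,
\begin{equation}
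\label{eq:gauss}
 \sum_{z\in H_0}(-1)^{q'(z)}=-\sum_{z\in H_0}(-1)^{q(z)}.
\end{equation}
For a quadratic form on $\FF^{2g}$, such a sum has absolute value $2^g$
exactly when the associated bilinear form is nondegenerate, and it then
equals $(-1)^{\Arf}2^g$. So the intersection form of $G'$ is also
nondegenerate. Both systems therefore have genus $g$ and one face, and
their Arf invariants differ by \eqref{eq:gauss}.
\end{proof}

\subsection{Nesting a profile into one contour}

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Necessity was shown in Section~\ref{sec:obstructions}. Take a profile
satisfying (a)--(c), and subtract one from each entry to obtain the
desired excesses. For the $i$th face, let $Z_i$ list the excesses equal
to $-1$, and let $P_i$ list the others in nonincreasing order. Define
\begin{equation}
\label{eq:nest}
 K_1=(Z_1,P_1),\qquad K_i=(Z_i,-1,K_{i-1},-1,P_i),\qquad K=K_b.
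\end{equation}
The first $\ell+b-1$ entries of $K$ equal $-1$. By \eqref{eq:euler}, the
sum of $K$ is
\[
 (4g+2b-4)-2(b-1)=4g-2.
\]
Joining turns the contour $K_i$ into the contours $K_{i-1}$ and
$(P_i,Z_i)$. Hence $b-1$ joinings turn a one-face system with contour $K$
into an admissible system with the given profile.

Call a one-face system of genus $g$ a \emph{seed} if the cyclic sequence
$K$ can be divided into nonempty consecutive blocks whose sums form its
contour. By Lemma~\ref{lem:moves}, every seed has an admissible
extension $G$ of genus $g$ with the given profile. We choose the seed as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Class of $A$ & Seed & Blocks of $K$\\
\hline
$g=0$ & $T_{0,1}$ & one entry $-1$; the rest\\
$g=1$, $D>0$ & $T_{1,D-1}$ & each of the first $D-1$ entries; the rest\\
$g=1$, $D=0$ & $\Theta$ & a block of sum $1$; the rest\\
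$g\geq2$, $\sigma=1$ & $T_{g,0}$ & all of $K$\\
$g\geq2$, $\sigma=0$ & Lemma~\ref{lem:two-words}
   & an odd entry $\kappa\leq4g-1$; the rest\\
\hline
\end{tabular}
\end{center}
In the last row we take the system with the Arf invariant of $A$, if
that is defined, and either system otherwise.

\smallskip
\noindent\emph{The blocks exist.}
In each row the last block has nonzero sum, so it is nonempty. In the
first row, $K$ has sum $-2$ and so contains $-1$. In the second, the
first $D-1$ entries equal $-1$ by~(a).

In the third row all $w_i=-2$, so $K_1$ has sum $2$. If $b\geq2$, take
the block $(K_1,-1)$. If $b=1$, let $\kappa$ be the first entry of $P_1$.
By~(b), $\kappa\geq1$ and the sum $\ell+2$ of $P_1$ is at least
$\kappa+1$. Take $\kappa$ together with the last $\kappa-1$ entries of
$Z_1$.

In the last row, take $\kappa=-1$ if this occurs in $K$. Otherwise $b=1$,
all entries lie in $[0,4g-2]$, and one of them is odd by~(c).

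\smallskip
\noindent\emph{The derived class.}
We have $\AG(A_G)=\AG(A)$, and a geometric basis of the seed is one of
$S_G$ with the same winding numbers. For $g=1$, both basis curves have
winding number $\pm D$, and $D$ divides every $w_i+2$. So \eqref{eq:gcd}
takes the value $D$ for $G$. In the fourth row, $x_1$ has winding number
$\pm1$, so $G$ has $\sigma=1$. In the last row, the basis curves and the
faces have even winding numbers, so $G$ has $\sigma=0$. Its Arf
invariant, when defined, is that of the seed. In every case, $A_G$ is
derived equivalent to $A$ by Theorem~\ref{thm:APS}.
\end{proof}

\begin{example}
Take $\AG(A)=[(1,3),(1,3)]$ and $D=2$, so that equality holds in~(a).
Here $K=(-1,2,-1,2)$, and the seed $T_{1,1}$ has the words $xycxy$ and
$c$. Two splittings give $xyef$, $f$, $ecxy$ and $c$. Joining the leaves
yields the required system, with words $xyec$ and $ecxy$.
\end{example}

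\section{Classification of the spectra}
\label{sec:spectra}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Theorem~\ref{thm:profiles}, $\GSpec(A)$ is the set of maxima of the
profiles satisfying (a)--(c). The maximum of any profile lies in $[L,U]$.
If $U=0$, then $g=0$ by \eqref{eq:euler} and the spectrum is $\{0\}$. So
assume that $L\geq1$.

For $d\in[L,U]$, define a profile $\Lambda_d$ by giving the $i$th face
$\lfloor n_i/d\rfloor$ entries $d$, then the remainder if it is nonzero,
and then zeros. This is possible because $d\geq L$, and the maximum is
$d$ because $d\leq U$. The number of zeros is
$m-\sum_i\lceil n_i/d\rceil$, and no profile with maximum $d$ has more.

Outside cases (i)--(iii), every profile satisfies (a)--(c). This is
clear for $g\neq1$, and it is Remark~\ref{rem:automatic} if $g=1$ and
some $w_i\neq-2$. There remains $g=1$, $D=0$, $b\geq2$, where each face
has $n_i=m_i+2$ and hence an entry $\geq2$. The profiles $\Lambda_d$ now
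give $\GSpec(A)=[L,U]$.

\smallskip
\noindent\emph{Case \textup{(i)}.}
Only (a) is relevant. It holds for some profile with maximum $d$ if and
only if it holds for $\Lambda_d$, which is \eqref{eq:LD}. The left-hand
side of \eqref{eq:LD} is nonincreasing in $d$ and is at least $b$. Since
$d=\gldim A$ is a solution, we get $D\leq m$ and $\GSpec(A)=[L_D,U]$.
For $b=1$, the inequality says that $d\geq(m+2)/(m-D+1)$, which implies
$d\geq L$.

\smallskip
\noindent\emph{Case \textup{(ii)}.}
Only (b) is relevant, and the entries add up to $m+2$. If two of them
are $\geq2$, then $m\geq2$ and the maximum lies in $[2,m]$. Each
$d\in[2,m]$ is attained by the profile consisting of $d$, $2$, a further
$m-d$ ones, and $d-2$ zeros.

\smallskip
\noindent\emph{Case \textup{(iii)}.}
Only (c) is relevant, and the entries add up to $U=m+4g-2$. For $m=1$
the single entry would be odd, so $m\geq2$. For $m=2$ the permitted
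profiles are the pairs of even numbers with sum $4g$. Their maxima are
$2g,2g+2,\ldots,4g$.

Let $m\geq3$ and $d\in[L,U]$. If $\Lambda_d$ has an even entry, then
$d\in\GSpec(A)$. Otherwise $\Lambda_d=(d,\ldots,d,s)$ with $s\leq d$ both
odd. If $s<d$, replace the last two entries by the even numbers $d-1$
and $s+1$; the maximum is still $d$. If $s=d$, then $U=md$, so $d=L$,
and $\Lambda_d$ is the only profile with this maximum. Thus only $L$ can
be missing, and it is missing exactly when $U=mL$ with $L$ odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The only sets in Theorem~\ref{thm:spectrum} that are not intervals are
those of case~(iii) with $m=2$. By \eqref{eq:euler}, this case means
that $\sigma=0$ and $\AG(A)=[(2,4g)]$ with $g\geq2$. Here
$w_1=2-4g\equiv2\pmod4$. So the Arf invariant is defined, and it
determines the derived class by Theorem~\ref{thm:APS}. Both values occur
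by Lemma~\ref{lem:two-words}.
\end{proof}

\begin{remark}
For every profile, $T_{g,0}$ is a seed if $g\geq1$, and $T_{0,1}$ is a
seed if $g=0$. So every profile for $\AG(A)$ belongs to some gentle
algebra. Applying this to $\Lambda_d$ shows that the gentle algebras
with AAG invariant $\AG(A)$ attain exactly the global dimensions in
$[L,U]$. This recovers \cite[Theorem~1.1]{CT} as well.
\end{remark}

\begin{thebibliography}{HKK17}
\footnotesize

\bibitem[APS23]{APS}
C.~Amiot, P.-G.~Plamondon, and S.~Schroll,
A complete derived invariant for gentle algebras via winding numbers and
Arf invariants,
\emph{Selecta Math. (N.S.)} \textbf{29} (2023), Paper No.~30.

\bibitem[AG08]{AAG}
D.~Avella-Alaminos and C.~Gei{\ss},
Combinatorial derived invariants for gentle algebras,
\emph{J. Pure Appl. Algebra} \textbf{212} (2008), 228--243.

\bibitem[CT26]{CT}
W.~Chang and Q.~Tang,
Global-dimension spectra of gentle algebras,
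arXiv:2611.12492, 2026.

\bibitem[HKK17]{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
Flat surfaces and stability structures,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{126} (2017),
247--318.

\bibitem[H88]{Happel}
D.~Happel,
\emph{Triangulated Categories in the Representation Theory of
Finite-Dimensional Algebras},
London Math. Soc. Lecture Note Ser., vol.~119,
Cambridge University Press, 1988.

\bibitem[J80]{Johnson}
D.~Johnson,
Spin structures and quadratic forms on surfaces,
\emph{J. Lond. Math. Soc. (2)} \textbf{22} (1980), 365--373.

\bibitem[KK20]{KK}
B.~Keller and H.~Krause,
Tilting preserves finite global dimension,
\emph{C. R. Math.} \textbf{358} (2020), 563--570.

\bibitem[LP20]{LP}
Y.~Lekili and A.~Polishchuk,
Derived equivalences of gentle algebras via Fukaya categories,
\emph{Math. Ann.} \textbf{376} (2020), 187--225.

\bibitem[L19]{Lepoutre}
M.~Lepoutre,
Blossoming bijection for higher-genus maps,
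\emph{J. Combin. Theory Ser. A} \textbf{165} (2019), 187--224.

\bibitem[LGH24]{LGH}
Y.-Z.~Liu, H.~Gao, and Z.~Huang,
Homological dimensions of gentle algebras via geometric models,
\emph{Sci. China Math.} \textbf{67} (2024), 733--766.

\bibitem[OPS18]{OPS}
S.~Opper, P.-G.~Plamondon, and S.~Schroll,
A geometric model for the derived category of gentle algebras,
arXiv:1801.09659, 2018.

\bibitem[S97]{Schaeffer}
G.~Schaeffer,
Bijective census and random generation of Eulerian planar maps with
prescribed vertex degrees,
\emph{Electron. J. Combin.} \textbf{4} (1997), Research Paper 20.

\bibitem[S23]{Atlas}
J.~Schr\"oer,
\emph{Atlas of Finite-Dimensional Algebras},
version of 29 December 2023.

\bibitem[SZ03]{SZ}
J.~Schr\"oer and A.~Zimmermann,
Stable endomorphism algebras of modules over special biserial algebras,
\emph{Math. Z.} \textbf{244} (2003), 515--530.

\bibitem[Z08]{Zorich}
A.~Zorich,
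Explicit Jenkins--Strebel representatives of all strata of Abelian and
quadratic differentials,
\emph{J. Mod. Dyn.} \textbf{2} (2008), 139--185.

\end{thebibliography}
\end{document}
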